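\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\title{Pairs of generators of maximal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\D}{\mathfrak D}
\newcommand{\lv}{\mathfrak l}
\newcommand{\ZZ}{\mathcal Z}

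\begin{document}

\begin{abstract}
Let $\Lambda$ be a maximal order in a semisimple algebra over a number field, and let $h$ be the number of algebra generators which $\Lambda$ needs locally. Kravchenko, Mazur and Petrenko proved that $\Lambda$ needs exactly $h$ generators if $h\geq 3$, and $2$ or $3$ generators if $h=2$. We decide between $2$ and $3$ in all cases. This gives the smallest number of generators of every noncommutative maximal order. The proof rests on a local-global principle for pairs of generators with a prescribed commutator, valid for arbitrary orders in separable algebras over Dedekind domains. We also answer the two questions and prove the conjecture stated by these authors, and we show that the smallest number of generators of any order in a semisimple algebra over a number field is computable.

\vspace{4mm}\noindent{\bf Mathematics Subject Classification (2020).} Primary 16H10, 16S15. Secondary 11R52, 16P10.

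\vspace{3mm}\noindent{\bf Keywords:} smallest number of generators, quaternion order, local-global principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be a Dedekind domain with field of fractions $K$, and let $A$ be an $R$-order in a separable $K$-algebra $H$. Write $\gen(A)$ for the least positive integer $k$ such that $k$ elements generate $A$ as a unital $R$-algebra. An obvious lower bound for it is
\[h(A)=\max_P\ \gen(A/PA),\]
where $P$ runs over the maximal ideals of $R$. For rings of algebraic integers the two numbers were compared by Pleasants \cite{pleasants}. Kravchenko, Mazur and Petrenko \cite{kmp2} treated all maximal orders $\Lambda$ over the ring of integers of a number field. They expressed $h=h(\Lambda)$ through numbers of generating tuples of matrix rings over finite fields. They proved that $\gen(\Lambda)=h$ when $h\geq3$, and that $\gen(\Lambda)\in\{h,h+1\}$ otherwise \cite[Theorem 5.8]{kmp2}. For $h=2$ they obtained $\gen(\Lambda)=2$ under two additional hypotheses \cite[Theorem 5.9]{kmp2}: $\Lambda$ is a free $R$-module, and $H$ has no {\bf quaternion factor}, that is, no simple factor of dimension $4$ over its center.

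Two later works are close to our subject. First, Reichstein and Williams \cite{frw} bound the number of generators by means of the codimension of the variety of non-generating tuples. Their results give two generators for Azumaya algebras of degree at least $3$ over affine curves over an infinite field. Eisentr\"ager et al.\ \cite{eis} show that a maximal order in a definite rational quaternion algebra is generated by three elements whose norms are powers of a given unramified prime, and they note that three cannot be lowered in general.

In this paper we settle the case $h=2$. It turns out that the only obstruction to finding two generators $x,y$ is the component of $xy-yx$ in the quaternion factors. (The commutator plays a similar role in Higman's invariant of generating pairs of a group.) In each quaternion factor it has to be a square root of a generator of the reduced discriminant, and at the primes of small norm not too many of these square roots may look alike. Our main result, Theorem~\ref{main}, makes this precise and says that these conditions are also sufficient. It holds over every Dedekind domain with perfect residue fields, and it requires neither freeness nor the Eichler condition. When there is no quaternion factor, we obtain $\gen(A)=h(A)$ for every order with $h(A)\geq2$, maximal or not, over every Dedekind domain (Corollary~\ref{noquat}).

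The case $h=1$ occurs only for commutative orders and is the classical problem of power integral bases. We offer no formula for it. It is decidable by the work of Gy\H{o}ry and Evertse \cite{eg}, and combining this with our results we show that $\gen(A)$ is computable for all orders over rings of integers (Theorem~\ref{algorithm}).

Section 2 collects facts about pairs of quaternions. In Section 3 we count generating pairs of $2\times2$ matrices over a finite field according to their commutator. In Section 4 we determine which square roots of the discriminant lie in a maximal quaternion order. The local-global principle is proved in Section 5, together with Conjecture 5.3 of \cite{kmp2}. The main theorems are in Section 6, which ends with the answers to Questions 5.6 and 5.12 of \cite{kmp2}.

\section{Pairs of generators of quaternion algebras}
Throughout, a Dedekind domain is not a field, a maximal ideal used as a subscript indicates completion, and $J(\cdot)$ is the Jacobson radical. We put $[x,y]=xy-yx$.

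For a commutative ring $C$, let $G(C)$ be the group of substitutions
\[(x,y)\longmapsto (x,y)g+(s,t),\qquad g\in\SL_2(C),\quad s,t\in C.\]
It acts on pairs of elements of any $C$-algebra and preserves $[x,y]$. If $C$ is a finite product of local rings, then every element of $\SL_2(C)$ has the form
\begin{equation}\label{gamma}
\gamma(a_1,a_2,a_3,a_4)=
\begin{pmatrix}1&a_1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\a_2&1\end{pmatrix}
\begin{pmatrix}1&a_3\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\a_4&1\end{pmatrix}.
\end{equation}
Indeed, the first three factors produce every matrix whose lower left entry is a unit, and the last factor reduces the general case to this one.

Let $B$ be a quaternion algebra over a field $F$ of any characteristic, and let $B^0$ be the kernel of the reduced trace. Thus $z^2=-\nrd(z)$ for $z\in B^0$. By the equation $x^2=\trd(x)x-\nrd(x)$ and its polarization, the elements
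\[e_1=1,\quad e_2=x,\quad e_3=y,\quad e_4=xy\]
span a ring over any subring of $F$ which contains the reduced traces and norms of $x$, $y$ and $x+y$. We will use the classical identity (cf.\ \cite[Chapter 15]{voight})
\begin{equation}\label{disc}
\det\big(\trd(e_ie_j)\big)=-\nrd([x,y])^2.
\end{equation}
It is enough to check it for generic complex matrices. Adding scalars to $x$ and $y$, or a multiple of $x$ to $y$, changes neither side. So one may assume that $x^2=a$ and $y^2=b$ are scalars and $xy=-yx$, and then both sides are $-16a^2b^2$.

\begin{lemma}\label{field}
\begin{enumerate}[\rm (i)]
\item A pair $x,y$ generates the $F$-algebra $B$ if and only if $1,x,y,xy$ is a basis of $B$, if and only if $[x,y]$ is invertible.
\item For $0\neq z\in B^0$, the set of pairs with $[x,y]=z$ is non-empty, and $G(F)$ acts on it simply transitively.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from (\ref{disc}), since the trace form is nondegenerate. The commutator defines a linear map $\bigwedge^2(B/F)\to B^0$ of three dimensional spaces. It is onto, as one sees after splitting $B$, so it is bijective. Every non-zero element of $\bigwedge^2(B/F)$ has the form $x\wedge y$, with $(x,y)\in(B/F)^2$ unique up to a unique element of $\SL_2(F)$. This proves (ii).
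\end{proof}

Now let $F$ be the field of fractions of a Dedekind domain $\oo$, and let $\Omega$ be a maximal $\oo$-order in $B$. We assume that $\overline\Omega_\p=\Omega_\p/J(\Omega_\p)$ is separable over $\oo/\p$ for every maximal ideal $\p$. Then one of the following holds.
\begin{itemize}
\item $\p$ is {\bf unramified}: $\Omega_\p$ is an Azumaya algebra, so $\overline\Omega_\p=\Omega/\p\Omega$ is a quaternion algebra over $\oo/\p$.
\item $\p$ is {\bf ramified}: $\Omega_\p=W\oplus W\pi$, where $W=\oo_\p[\omega]$ is the valuation ring of an unramified quadratic field extension of $F_\p$, $\pi^2$ is a uniformizer of $\oo_\p$, and $\pi a=\bar a\pi$ for $a\in W$. Here $\overline\Omega_\p=W/\p W$.
\end{itemize}
Indeed, we are in the first case if $B_\p$ is split or is a division algebra of ramification index $1$. Otherwise $\overline\Omega_\p$ is a separable quadratic extension of $\oo/\p$. Lifting a generator of it gives $W$, and the Noether--Skolem theorem gives $\pi$. We scale $\pi$ so that $\pi^2$ has valuation $0$ or $1$, and valuation $0$ would make $\Omega_\p$ Azumaya.

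The product $\D$ of the ramified primes is the {\bf reduced discriminant} of $\Omega$; the discriminant of the reduced trace form on $\Omega$ is $\D^2$. We define
\[\ZZ(\Omega)=\{z\in\Omega:\ \trd(z)=0,\ z^2\oo=\D\},\]
and we define $\ZZ(\Omega_\p)$ in the same way.

\begin{lemma}\label{root}
A pair $x,y\in\Omega_\p$ generates $\Omega_\p$ over $\oo_\p$ if and only if $[x,y]\in\ZZ(\Omega_\p)$. Every element of $\ZZ(\Omega_\p)$ is the commutator of such a pair.
\end{lemma}
\begin{proof}
The first assertion follows from (\ref{disc}) by comparing discriminants. Every element of $\bigwedge^2\oo_\p^3$ is decomposable. Hence the commutators form an $\oo_\p$-module, the image of $\bigwedge^2(\Omega_\p/\oo_\p)$. If $\p$ is unramified, this module contains all elements of trace $0$, by Lemma~\ref{field}(ii) over $\oo/\p$ and Nakayama's lemma. If $\p$ is ramified, then $\theta=\omega-\bar\omega$ is a unit of trace $0$, and $\ZZ(\Omega_\p)\subseteq\oo_\p\pi^2\theta\oplus W\pi$. It remains to note that $[\omega\pi,\pi]=\pi^2\theta$ and $[\omega,a\pi]=\theta a\pi$ for $a\in W$.
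\end{proof}

The next lemma deals with ramification of the center over the ground ring.

\begin{lemma}\label{lift}
Let $e\geq1$, and let $k$ be a subfield of $\oo/\p^e$ over which $\overline\Omega_\p$ is finite dimensional and separable. Let $\varpi$ be a uniformizer of $\oo_\p$. Suppose that $x,y\in\Omega_\p$, that $[x,y]\in\ZZ(\Omega_\p)$, and that the images of $x,y$ generate $\overline\Omega_\p$ over $k$. Then one of the pairs
\[(x,y),\qquad(x+\varpi,y),\qquad(x+\varpi y,y)\]
generates $T=\Omega/\p^e\Omega$ over $k$.
\end{lemma}
\begin{proof}
Put $J=J(T)$. By \cite[Corollary 2.6]{kmp2} it suffices to generate $T/J^2$. If $\p$ is ramified, then $J/J^2$ is one dimensional over the field $\overline\Omega_\p$ and is spanned by $[x,y]$. So the first pair generates. If $\p$ is unramified and $e=1$, there is nothing to prove.

In the remaining case $T/J^2=\Omega/\p^2\Omega$. Its radical is generated by $\varpi$ and is isomorphic to the simple bimodule $\overline\Omega_\p$. A proper subalgebra which maps onto $\overline\Omega_\p$ is therefore a complement of the radical. Suppose that all three pairs generate proper subalgebras. By the Wedderburn--Malcev theorem these subalgebras are conjugate under elements $1+\varpi u$. Such conjugations are trivial on $\overline\Omega_\p$, so they carry the first pair to the other two. Hence there are $u,v\in\overline\Omega_\p$ such that
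\[[u,x]=1,\quad[u,y]=0,\qquad[v,x]=y,\quad[v,y]=0\qquad\text{in }\overline\Omega_\p.\]
The centralizer of the non-central element $y$ is spanned over $\oo/\p$ by $1$ and $y$. Thus both $1$ and $y$ are scalar multiples of $[x,y]$, contrary to Lemma~\ref{field}(i).
\end{proof}

\section{Commutators of matrices over finite fields}
Fix a prime power $q$. Let $z\in\M_2(\F_{q^r})$ be invertible of trace $0$, so that $z^2$ is a non-zero scalar. The {\bf type} of $z$ is the triple $\tau=(r,f,\epsilon)$, where $f$ is the minimal polynomial of $z^2$ over $\F_q$, and $\epsilon=1$ if $z$ is scalar and $\epsilon=0$ if not. Note that $\epsilon=1$ is possible only for even $q$. By the rational canonical form, two such matrices have the same type if and only if an $\F_q$-algebra isomorphism carries one to the other. Types therefore make sense in any $\F_q$-algebra isomorphic to $\M_2(\F_{q^r})$.

Given a type $\tau=(r,f,\epsilon)$, let $d=\deg f$ and let $\delta\in\F_{q^d}$ be a root of $f$. For a multiple $s$ of $d$ put
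\[\nu_s=\begin{cases}
q^{2s},&\text{if $\epsilon=1$;}\\
q^{4s}-q^{2s},&\text{if $\epsilon=0$ and $q$ is even;}\\
q^{4s}+q^{3s},&\text{if $q$ is odd and $\delta$ is a square in $\F_{q^s}$;}\\
q^{4s}-q^{3s},&\text{if $q$ is odd and $\delta$ is not a square in $\F_{q^s}$,}
\end{cases}\]
and define
\begin{equation}\label{bdef}
b(q,\tau)=\frac dr\sum_{d\mid s\mid r}\mu(r/s)\,\nu_s .
\end{equation}
The following count refines \cite[Theorem 3.4]{kmp2} for $2\times2$ matrices. The use of such counts to generate direct products goes back to Hall \cite{hall}.

\begin{proposition}\label{count}
Up to $\F_q$-algebra automorphisms, there are exactly $b(q,\tau)$ pairs which generate $\M_2(\F_{q^r})$ over $\F_q$ and have commutator of type $\tau$. Moreover, $b(q,\tau)\geq q^2/r$.
\end{proposition}
\begin{proof}
Choose $z\in\M_2(\F_{q^d})$ of trace $0$ with $z^2=\delta$, scalar or not according to $\epsilon$. For $d\mid s$ let $X_s$ be the set of conjugacy classes of pairs in $\M_2(\F_{q^s})$ whose commutator is conjugate to $z$. Put $\ell=q^s$. By Lemma~\ref{field} there are $\ell^3(\ell^2-1)$ pairs with commutator $z$, and the stabilizer of $z$ in $\PGL_2(\F_\ell)$ acts freely on them. In the four cases above this stabilizer has order $\ell(\ell^2-1)$, $\ell$, $\ell-1$ and $\ell+1$ respectively. Hence $|X_s|=\nu_s$.

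Let $X_s^*\subseteq X_s$ consist of the classes which generate $\M_2(\F_{q^s})$ over $\F_q$. Every pair in $X_s$ generates this ring over $\F_{q^s}$. By \cite[Proposition 3.3]{kmp2}, the $\F_q$-algebra which it generates is conjugate to $\M_2(\F_{q^t})$ for some $t\mid s$. This algebra contains $\delta$, so $d\mid t$. Thus the class comes from $X_t^*$. It comes from only one element of $X_t^*$, because a conjugation preserving $\M_2(\F_{q^t})$ is inner on it. Therefore $\nu_s=\sum_{d\mid t\mid s}|X_t^*|$, and M\"obius inversion shows that $|X_r^*|$ is the sum in (\ref{bdef}).

As $\delta$ runs over the roots of $f$, we obtain $d|X_r^*|$ conjugacy classes of generating pairs with commutator of type $\tau$. The group of outer $\F_q$-automorphisms has order $r$ and permutes them freely. This proves the first assertion.

If $r=d$, then $|X_r^*|=\nu_r\geq q^2$. If $r>d$, put $\ell=q^r\geq q^2\geq4$. Proper divisors of $r$ are at most $r/2$, so $|X_r^*|\geq\ell^2-2\ell$ for $\epsilon=1$, and $|X_r^*|\geq\ell^4-\ell^3-4\ell^2$ for $\epsilon=0$. Both bounds are at least $\ell$.
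\end{proof}

\section{Maximal quaternion orders over number fields}
In this section $\oo$ is the ring of integers of a number field $F$, and $\Omega$ is a maximal order in a quaternion algebra $B$ over $F$. For $z\in B\setminus F$, let $\lv(z)$ be the smallest fractional ideal $\lv$ with $z\in F+\lv\Omega$. We use the same notation locally. If $z\in\Omega$, then $z$ is scalar modulo $\p\Omega$ exactly when $\p\mid\lv(z)$. So for $z\in\ZZ(\Omega)$ the pair $(z^2,\lv(z))$ determines the types of the reductions of $z$ at all unramified primes. We want to know which pairs occur.

If $B$ is totally definite, i.e.\ ramified at all infinite places, then for each $\delta$ the solutions $z\in\Omega\cap B^0$ of $z^2=\delta$ have bounded length in a positive definite lattice and can be listed. For the rest of this section we assume that $B$ is not totally definite. The answer is then a form of the embedding theorems of Chinburg and Friedman \cite{cf} and Maclachlan \cite{mac}; see also \cite[Chapter 31]{voight}. We include the standard argument, since we also need it for non-maximal orders.

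We use two classical facts \cite[Chapters 14 and 28]{voight}. An element of $F^\times$ is a reduced norm if and only if it is positive at the real places where $B$ ramifies. The group $B^1$ of elements of reduced norm $1$ is dense in $\widehat B^1$, where a hat denotes finite adeles.

Call $\delta\in F^\times$ {\bf critical} if it is positive at all real places where $B$ splits. Let $(\ ,\ )_\p$ be the Hilbert symbol. For $\p$ unramified in $F(\sqrt\delta)$, put $\chi_\delta(\p)=1$ if $\delta$ is a square in $F_\p$ and $\chi_\delta(\p)=-1$ if not. We extend $\chi_\delta$ multiplicatively.

\begin{lemma}\label{approx}
Let $w\in B^0$ and $w^2=\delta\neq0$.
\begin{enumerate}[\rm (i)]
\item If $\delta$ is critical, then $\prod_\p(\delta,\nrd g)_\p=1$ for all $g\in B^\times$.
\item Let $g\in\widehat B^\times$ and let $U$ be an open subgroup of $\widehat B^\times$. If $\delta$ is not critical, or if $\prod_\p(\delta,\nrd g_\p)_\p=1$, then some $U$-conjugate of $g^{-1}wg$ is equal to $\beta^{-1}w\beta$ with $\beta\in B^\times$.
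\item If $\p$ is unramified both in $B$ and in $F(\sqrt\delta)$, and $g\in B_\p^\times$, then $(\delta,\nrd g)_\p=\chi_\delta(\p)^j$, where $j=v_\p(\lv(g^{-1}wg))-v_\p(\lv(w))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) At each real place one of $\delta$ and $\nrd g$ is positive, so this is Hilbert reciprocity.

(ii) Extend $\nrd g$ to an idele $\alpha$ whose infinite components are $1$. If $\delta$ is not critical, we allow one component $-1$, at a real place where $B$ splits and $\delta<0$. In this way we can make the product of $(\delta,\alpha_v)_v$ over all places equal to $1$. By class field theory $\alpha=c\nrd(\lambda)$, where $c\in F^\times$ and $\lambda$ is an idele of $F[w]$; this is trivially so if $F[w]\cong F\times F$. At a real place ramified in $B$ we have $\nrd(\lambda_v)>0$, hence $c>0$. So $c=\nrd\beta_0$ for some $\beta_0\in B^\times$. Keeping only the finite part of $\lambda$, we get $\beta_0^{-1}\lambda^{-1}g\in\widehat B^1\subseteq B^1U$. Thus $g=\lambda\beta u$ with $\beta\in B^\times$ and $u\in U$, and $ug^{-1}wgu^{-1}=\beta^{-1}w\beta$.

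(iii) We may assume that $\chi_\delta(\p)=-1$, so that $(\delta,t)_\p=(-1)^{v_\p(t)}$. Identify $\Omega_\p$ with $\M_2(\oo_\p)$ and write $w=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. Then $\lv(w)=(2a,b,c)$ is generated by the values on $\oo_\p^2$ of the form
\[\psi_w(\xi)=\det(\xi,w\xi)=c\xi_1^2-2a\xi_1\xi_2-b\xi_2^2.\]
This form is similar to the norm form of the unramified extension $F_\p(\sqrt\delta)$. So all its non-zero values have valuation congruent to $v_\p(\lv(w))$ modulo $2$. Now use $\psi_{g^{-1}wg}(\xi)=\det(g)^{-1}\psi_w(g\xi)$.
\end{proof}

\begin{proposition}\label{eichler}
Let $\delta\in\oo$ and let $\lv$ be an ideal of $\oo$. There is $z\in\ZZ(\Omega)$ with $z^2=\delta$ and $\lv(z)=\lv$ if and only if the following conditions hold.
\begin{enumerate}[\rm (1)]
\item $\delta\oo=\D$, and $\delta$ is negative at the real places where $B$ ramifies.
\item $\lv\mid2$, and $\delta$ is a square modulo $\lv^2$.
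\item If $\delta$ is critical and no finite prime ramifies in $F(\sqrt\delta)$, then $\chi_\delta(\lv)=\chi_\delta(\lv(w))$. Here $w$ is any one element of $B^0$ with $w^2=\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Condition (1) is clearly necessary. It implies that $\delta$ is a non-square at every place ramified in $B$, so that $w$ exists. Assume (1) and fix $w$.

We claim that (2) is the condition for local solvability. If $\p\mid\D$, then $\delta$ is not a square modulo $\p^2$, so (2) says that $\p\nmid\lv$. On the other hand $w\in\ZZ(\Omega_\p)$, and every $z\in\ZZ(\Omega_\p)$ lies in $W+W^\times\pi$, so $\lv(z)=\oo_\p$. Now let $\p\nmid\D$. A matrix $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ over $\oo_\p$ is a solution when $a^2+bc=\delta$ and $(2a,b,c)=\lv_\p$. If it is, then $\delta\equiv a^2\pmod{\lv_\p^2}$, and either $\lv_\p=\oo_\p$ or $a$ is a unit. In both cases $\lv_\p\mid2$. Conversely, given (2), take $a$ with $a^2\equiv\delta\pmod{\lv^2}$, a generator $b$ of $\lv_\p$, and $c=(\delta-a^2)/b$. This proves the claim.

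Under the hypothesis of (3) we have $\D=\oo$. Since a solution $z$ is conjugate to $w$, parts (i) and (iii) of Lemma~\ref{approx} show that (3) is necessary.

Suppose that all three conditions hold. Write local solutions as $g_\p^{-1}wg_\p$, with $g_\p=1$ for almost all $\p$. Conjugation by $U=\widehat\Omega^\times$ preserves local solutions, so it suffices to arrange the hypothesis of Lemma~\ref{approx}(ii). We may assume that $\delta$ is critical. If some $\p$ ramifies in $F(\sqrt\delta)$, then $(\delta,\cdot)_\p$ is non-trivial on $\oo_\p^\times=\nrd(\Omega_\p^\times)$. We can then adjust the product of the symbols by multiplying $g_\p$ on the right by a unit. Otherwise the product is $\chi_\delta(\lv)\chi_\delta(\lv(w))=1$, by Lemma~\ref{approx}(iii).
\end{proof}

\section{Orders in separable algebras}
We fix the following notation for the rest of the paper.
\begin{itemize}
\item $R$ is a Dedekind domain and $K$ is its field of fractions.
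\item $H=\prod_iH_i$ is a separable $K$-algebra with simple factors $H_i$. The center of $H_i$ is $K_i$, and $R_i$ is the integral closure of $R$ in it.
\item $Q$ is the set of indices of the quaternion factors, $H_Q=\prod_{i\in Q}H_i$, and $H=H_Q\times H'$.
\item $K_Q=\prod_{i\in Q}K_i$, $R_Q=\prod_{i\in Q}R_i$, and $d_Q=\dim_KK_Q$.
\item $c(x,y)$ is the component of $[x,y]$ in $H_Q$, or in its completion.
\item For an $R$-order $A$ in $H$ and a maximal ideal $P$ of $R$,
\[C_P(A)=\{c(x,y):\ x,y\text{ generate the $R_P$-algebra }A_P\}.\]
\end{itemize}
When $Q$ is empty, $H_Q$ is the zero ring.

By Nakayama's lemma, elements of $A_P$ generate $A_P$ if and only if they generate $A/PA$. Elements of $A$ generate $A$ if and only if they generate every $A/PA$. A separable algebra over an infinite field has two generators \cite{mp}. Hence \cite[Theorem 5.7]{kmp1}, restated as \cite[Theorem 5.1]{kmp2}, gives
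\begin{equation}\label{known}
h(A)\leq\gen(A)\leq\max(h(A),3).
\end{equation}

The next lemma is a one dimensional variant, with approximation conditions, of an avoidance theorem of Gabber, Liu and Lorenzini \cite[Section 2]{gll}. It takes the place of the density computation in \cite{kmp2}.

\begin{lemma}\label{avoid}
Let $S$ be a finite set of maximal ideals of $R$ and let $n\geq2$. Let $f_1,\ldots,f_m\in K[X_1,\ldots,X_n]$ have coefficients integral outside $S$, and suppose that their set of common zeros $Y\subseteq\overline K^{\,n}$ has dimension at most $n-2$. For $P\in S$ let $U_P$ be an open subset of $K_P^n$, and for $P\notin S$ put
\[U_P=\{v\in R_P^n:\ f_j(v)\in R_P^\times\text{ for some }j\}.\]
If every $U_P$ is non-empty, then some $v\in K^n$ lies in every $U_P$.
\end{lemma}
\begin{proof}
By the approximation theorem there is a coset $\Gamma\subseteq K^n$ of $\mathfrak nR^n$, for some non-zero ideal $\mathfrak n$ with all prime factors in $S$, such that $\Gamma\subseteq U_P$ for $P\in S$ and $\Gamma\subseteq R_P^n$ for $P\notin S$. Every coset of a full lattice is Zariski dense, so we can choose $a\in\Gamma\setminus Y$. The set $T$ of those $P\notin S$ for which $a\notin U_P$ is finite.

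Let $Y'$ be the Zariski closure of the union of $\{a\}$ and all lines joining $a$ to a point of $Y$. Then $\dim Y'\leq n-1$. For $P\notin S$, membership of an integral vector in $U_P$ depends only on its residue modulo $P$. By the Chinese Remainder Theorem, the set of points of $\Gamma$ lying in $U_P$ for all $P\in T$ contains a coset of a full lattice. Choose such a point $b\notin Y'$.

The line $v(t)=a+t(b-a)$ misses $Y$, so $\sum_jg_j(t)f_j(v(t))=1$ for some $g_j\in K[t]$. Let $T'$ be the finite set of $P\notin S\cup T$ at which some $g_j$ is not integral. Choose $t\in R$ congruent to $1$ modulo the members of $T$ and to $0$ modulo the members of $T'$. Then $v(t)\in\Gamma$. It is congruent to $b$ at $T$ and to $a$ at $T'$. At every other $P\notin S$ it lies in $U_P$ by the identity above.
\end{proof}

\begin{theorem}\label{localglobal}
Let $A$ be any $R$-order in $H$ and let $z\in H_Q$. Then $A$ has a pair of generators $x,y$ with $c(x,y)=z$ if and only if $z\in C_P(A)$ for every maximal ideal $P$ of $R$.
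\end{theorem}
\begin{proof}
Necessity is clear. Suppose that $z\in C_P(A)$ for all $P$. By Lemma~\ref{field}, each component of $z$ is invertible and has trace $0$. By the same lemma $z=[x_0,y_0]$ for some $x_0,y_0\in H_Q$, and $1,x_0,y_0,x_0y_0$ is a $K_Q$-basis of $H_Q$. Put $V=K_Q^6\times(H')^2$. Using (\ref{gamma}), define a polynomial map $\phi:V\to H_Q^2\times(H')^2=H^2$ by
\[\phi(a_1,\ldots,a_4,s,t,x',y')=\big((x_0,y_0)\gamma(a_1,\ldots,a_4)+(s,t),\ (x',y')\big).\]
By Lemma~\ref{field}(ii), $\phi(V_P)$ is the set of all pairs in $H_P$ with $c(x,y)=z$.

Fix $K$-bases of $V$ and $H$, and let $n=\dim V$. Form the matrix of coordinates of all words of length less than $\dim H$ in the pair $\phi(v)$, and let $f_j(v)$ be its minors of size $\dim H$. These words span the algebra generated by the pair. So the set $Y$ of common zeros of the $f_j$ consists of those $v\in V\otimes\overline K$ for which $\phi(v)$ does not generate $H\otimes\overline K$.

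We claim that $Y$ has codimension at least $2$. Write $H\otimes\overline K=\prod_\sigma\M_{n_\sigma}(\overline K)$. Accordingly $V\otimes\overline K=\prod_\sigma V_\sigma$ and $\phi=\prod_\sigma\phi_\sigma$. By the Chinese Remainder Theorem and the Noether--Skolem theorem, a pair fails to generate only if one of its components fails to generate, or two of its components are conjugate.

A component with $n_\sigma=1$ always generates. So does a component of $\phi(v)$ with $n_\sigma=2$, since its commutator is invertible. If $n_\sigma\geq3$, then $\phi_\sigma$ is the identity. By Burnside's theorem a non-generating pair has a common invariant subspace of some dimension $j$ with $0<j<n_\sigma$. Preserving a given subspace imposes $2j(n_\sigma-j)$ linear conditions, and the subspaces form a variety of dimension $j(n_\sigma-j)$. So these pairs have codimension at least $j(n_\sigma-j)\geq2$. Finally, each $V_\sigma$ contains a plane, translation by which adds an arbitrary pair of scalars to $\phi_\sigma$. Comparing eigenvalues, we see that on each coset of this plane in $V\otimes\overline K$ there are only finitely many points where the $\sigma$-component is conjugate to another component. This proves the claim.

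Let $L$ be the $R_Q$-span of $1,x_0,y_0,x_0y_0$, and let $A'$ be the projection of $A$ to $H'$. Two full lattices have equal completions almost everywhere. So there is a finite set $S$ such that for $P\notin S$:
\begin{itemize}
\item $A_P=L_P\times A'_P$, and the chosen basis of $H$ is an $R_P$-basis of $A_P$;
\item the chosen basis of $V$ identifies $R_P^n$ with $(R_Q)_P^6\times(A'_P)^2$;
\item the $f_j$ have coefficients in $R_P$.
\end{itemize}
For $P\in S$ let $U_P$ be the set of $v\in V_P$ such that $\phi(v)$ is a generating pair of $A_P$. This set is open and non-empty. For $P\notin S$ let $U_P$ be as in Lemma~\ref{avoid}. It consists of those $v\in R_P^n$ for which $\phi(v)$ generates $A_P$.

To see that $U_P\neq\emptyset$ for $P\notin S$, take generators $x,y$ of $A_P$ with $c(x,y)=z$. Their quaternion part is $(x_0,y_0)g+(s,t)$ for some element of $G((K_Q)_P)$. It lies in $L_P^2$, so $s$, $t$ and the entries of $g$ belong to $(R_Q)_P$. This ring is a finite product of local rings, so (\ref{gamma}) gives $(x,y)\in\phi(R_P^n)$.

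Lemma~\ref{avoid} now yields $v\in V$ such that $\phi(v)$ is a generating pair of every $A_P$. This pair lies in $A$, generates $A$, and has the required commutator.
\end{proof}

Taking $Q=\emptyset$ and using (\ref{known}), we remove from \cite[Theorem 5.9]{kmp2} the assumptions that the order is free, that it is maximal, and that $K$ is a number field.

\begin{corollary}\label{noquat}
If $H$ has no quaternion factor, then $\gen(A)=h(A)$ for every $R$-order $A$ in $H$ with $h(A)\geq2$.
\end{corollary}

Conjecture 5.3 of \cite{kmp2} was proposed as a way to remove freeness. We have not needed it, but it follows quickly from the sieve of \cite{kmp1}. Let $\mathrm g_k(A,P)$ be the number of $k$-tuples which generate $A/PA$, and put $\N(P)=|R/P|$.

\begin{proposition}
Let $R$ be the ring of integers of a number field, and let $A$ be any $R$-algebra which is finitely generated and projective of rank $m$ as a module. If $\prod_P\mathrm g_k(A,P)/\N(P)^{mk}>0$, then $A$ has $k$ generators.
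\end{proposition}
\begin{proof}
Write $R^n=A\oplus A''$ as modules, and let $\rho$ be the projection onto $A$. A word in $\rho(v_1),\ldots,\rho(v_k)$ is a vector in $R^n$ whose coordinates are polynomials over $R$ in $v=(v_1,\ldots,v_k)\in R^{nk}$. Form a matrix from the words of length less than $n$ and a finite set of generators of $A''$, and let $f_j$ be its $n\times n$ minors. Then $\rho(v)$ generates $A/PA$ if and only if some $f_j(v)\notin P$. So the number $t_P$ of common zeros of the $f_j$ modulo $P$ satisfies
\[1-t_P/\N(P)^{nk}=\mathrm g_k(A,P)/\N(P)^{mk}.\]
By \cite[Theorem 3.3]{kmp1}, the set of $v\in R^{nk}$ for which the $f_j(v)$ generate the unit ideal has density $\prod_P(1-t_P/\N(P)^{nk})$. Hence this set is not empty.
\end{proof}

\section{The smallest number of generators}
We add the following to our notation and assumptions.
\begin{itemize}
\item $\Lambda=\prod_i\Lambda_i$ is a maximal $R$-order in $H$; each $\Lambda_i$ is a maximal $R_i$-order in $H_i$.
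\item For every $P$, the algebra $\overline\Lambda_P=\Lambda_P/J(\Lambda_P)$ is separable over $R/P$. This is the hypothesis of \cite[Theorem 5.5]{kmp2}. It is automatic when $R/P$ is perfect, in particular when it is finite.
\item $\Lambda_P=\prod\Lambda_{i,\p}$ and $\overline\Lambda_P=\prod\overline\Lambda_{i,\p}$, where $\p$ runs over the primes of $R_i$ above $P$. The algebras $\overline\Lambda_{i,\p}$ are simple.
\item $\D_i$ is the reduced discriminant of $\Lambda_i$ for $i\in Q$, and $\ZZ_P=\prod_{i\in Q,\ \p\mid P}\ZZ(\Lambda_{i,\p})$.
\item If $R/P=\F_q$ and $z\in\ZZ_P$, then $M(\tau,P,z)$ is the number of $(i,\p)$ with $i\in Q$, $\p\mid P$ and $\p\nmid\D_i$ such that the image of $z$ in $\overline\Lambda_{i,\p}\cong\M_2(R_i/\p)$ has type $\tau$.
\end{itemize}

\begin{proposition}\label{local}
If $R/P$ is infinite, then $C_P(\Lambda)=\ZZ_P$. If $R/P=\F_q$ and $\Lambda/P\Lambda$ has two generators, then
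\[C_P(\Lambda)=\{z\in\ZZ_P:\ M(\tau,P,z)\leq b(q,\tau)\text{ for all types }\tau\},\]
and this set is all of $\ZZ_P$ when $q^2\geq d_Q$.
\end{proposition}
\begin{proof}
Put $k=R/P$. A pair generates $\overline\Lambda_P$ if and only if its components generate the simple factors and are pairwise non-isomorphic \cite[Theorem 2.2 and Proposition 5.4]{kmp2}. Here two components are called isomorphic if a $k$-algebra isomorphism between the factors carries one to the other. Together with Lemma~\ref{root} and Proposition~\ref{count}, this shows that the stated conditions on $z$ are necessary. If $\tau=(r,f,\epsilon)$, then $M(\tau,P,z)\leq d_Q/r$. So the last assertion also follows from Proposition~\ref{count}.

Conversely, let $z$ satisfy the conditions. For $i\in Q$ and $\p\mid P$, Lemma~\ref{root} gives a pair $\eta_{i,\p}$ in $\Lambda_{i,\p}$ with commutator $z_{i,\p}$. We first find a generating pair $\xi=(\xi_{i,\p})$ of $\overline\Lambda_P$ such that
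\begin{equation}\label{orbit}
\xi_{i,\p}\text{ lies in the $G(R_i/\p)$-orbit of the image of }\eta_{i,\p}\qquad(i\in Q).
\end{equation}

Suppose that $k$ is finite. By Proposition~\ref{count} and the inequalities, we can choose pairwise non-isomorphic generating pairs $\xi_{i,\p}$ for $i\in Q$ and $\p\nmid\D_i$, each with commutator of the same type as the image of $z_{i,\p}$. After applying automorphisms we may assume that the commutators equal these images. Then (\ref{orbit}) holds for them by Lemma~\ref{field}(ii).

Since $\overline\Lambda_P$ has two generators, each simple algebra has at least as many isomorphism classes of generating pairs as it has occurrences in $\overline\Lambda_P$. So our choice extends to a generating pair $\xi$. Let $i\in Q$ and $\p\mid\D_i$. Then $\kappa'=\overline\Lambda_{i,\p}$ is a quadratic extension of $\kappa=R_i/\p$, and both pairs in (\ref{orbit}) lie in $(\kappa')^2\setminus\kappa^2$. The group $G(\kappa)$ is transitive on this set, because $\SL_2(\kappa)$ is transitive on the non-zero vectors of $(\kappa'/\kappa)^2$. So (\ref{orbit}) holds here too.

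Suppose that $k$ is infinite. Let $(x,y)$ be a pair in $\overline\Lambda_P$ whose components are the images of the $\eta_{i,\p}$ for $i\in Q$, and are generating pairs for $i\notin Q$ (these exist by \cite{mp}). It generates $\overline\Lambda_P$ over the central \'etale $k$-algebra $C=\prod_{i,\p}R_i/\p$. The $k$-homomorphisms $\sigma:C\to\bar k$ decompose $\overline\Lambda_P\otimes\bar k$ into a product, and adding $s\in C$ to $x$ shifts the eigenvalues of its $\sigma$-component by $\sigma(s)$. Since $k$ is infinite, we can choose $s$ so that different components of $x+s$ have no common eigenvalue. Then $\bar k[x+s]\supseteq C\otimes\bar k$, hence $k[x+s]\supseteq C$. So $\xi=(x+s,y)$ generates $\overline\Lambda_P$ over $k$ and satisfies (\ref{orbit}).

In either case we now lift $\xi$. Let $i\in Q$. By (\ref{gamma}), the map $G((R_i)_\p)\to G(R_i/\p)$ is onto. So $\xi_{i,\p}$ lifts to a pair with commutator $z_{i,\p}$. The three pairs of Lemma~\ref{lift} have the same commutator and the same image in $\overline\Lambda_{i,\p}$. We may therefore choose the lift to generate $\Lambda_{i,\p}/P\Lambda_{i,\p}$ over $k$. For $i\notin Q$, every generating pair of $\overline\Lambda_{i,\p}$ lifts to a generating pair of $\Lambda_{i,\p}/P\Lambda_{i,\p}$, by \cite[Corollary 2.6, Theorems 2.7 and 4.1]{kmp2}.

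We obtain a pair in $\Lambda_P$ with $c(x,y)=z$. The subalgebra of $\Lambda/P\Lambda$ which it generates maps onto $\overline\Lambda_P$ and onto each factor $\Lambda_{i,\p}/P\Lambda_{i,\p}$. By \cite[Lemma 2.1]{kmp2}, it is the whole algebra.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
The maximal order $\Lambda$ has two generators as an $R$-algebra if and only if the following conditions hold.
\begin{enumerate}[\rm (a)]
\item $\Lambda/P\Lambda$ has two generators for every $P$ with finite residue field.
\item There is $z=(z_i)\in\prod_{i\in Q}\ZZ(\Lambda_i)$ such that
\[M(\tau,P,z)\leq b(q,\tau)\]
for all types $\tau$ and all $P$ with $q=|R/P|<\sqrt{d_Q}$, where $b(q,\tau)$ is given by {\rm(\ref{bdef})}.
\end{enumerate}
In particular, for every maximal order $\Lambda$ over the ring of integers of a number field with $h=h(\Lambda)\geq2$, and so for every noncommutative one,
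\[\gen(\Lambda)=\begin{cases}3,&\text{if $h=2$ and {\rm(b)} fails;}\\ h,&\text{otherwise.}\end{cases}\]
\end{theorem}
\begin{proof}
Condition (a) is clearly necessary. An element of $H_Q$ lies in every $\ZZ_P$ if and only if it lies in $\prod_{i\in Q}\ZZ(\Lambda_i)$. So, given (a), Proposition~\ref{local} shows that (b) holds exactly when some $z\in H_Q$ lies in every $C_P(\Lambda)$. Now apply Theorem~\ref{localglobal}. The final formula follows from (\ref{known}).
\end{proof}

\begin{remark}
Over a ring of integers, (b) is a finite check. It involves only the pairs $(z_i^2,\lv(z_i))$. It is unaffected when $z_i$ is multiplied by a unit of $R_i$ congruent to $1$ modulo all $P$ of norm less than $\sqrt{d_Q}$. By Dirichlet's theorem, only finitely many generators of each $\D_i$ have to be tried as values of $z_i^2$. For each of them Section 4 gives the possible ideals $\lv(z_i)$.
\end{remark}

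When the quaternion factors are rational, the criterion takes a very simple form. Let $\Omega$ be a maximal order of reduced discriminant $D$ in a quaternion algebra over $\mathbb Q$. If the algebra is definite, then $\ZZ(\Omega)$ is the set of square roots of $-D$ in $\Omega$. For odd $D$, put $\alpha(\Omega)=1$ if some $z\in\ZZ(\Omega)$ is congruent to $1$ modulo $2\Omega$, and $\alpha(\Omega)=0$ otherwise. Put $\beta(\Omega)=1$ if some $z\in\ZZ(\Omega)$ is not congruent to $1$, and $\beta(\Omega)=0$ otherwise.

\begin{corollary}\label{rational}
Let $R=\mathbb Z$ and $h(\Lambda)=2$, and suppose that every quaternion factor of $H$ has center $\mathbb Q$. Then $\gen(\Lambda)=2$ if and only if
\begin{enumerate}[\rm (1)]
\item $\ZZ(\Lambda_i)\neq\emptyset$ for every definite quaternion factor, and
\item among the definite factors of odd discriminant, at most $4$ have $\beta=0$ and at most $12$ have $\alpha=0$.
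\end{enumerate}
In particular, $\gen(\Lambda)=2$ if all quaternion factors are indefinite.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{eichler} to an indefinite factor of discriminant $D$. Its condition (3) always holds over $\mathbb Q$. Taking $\delta=D$ and $\lv=(1)$, we see that $\ZZ(\Lambda_i)\neq\emptyset$. If $D$ is odd, taking $\delta=\pm D\equiv1\pmod4$ gives $\alpha=\beta=1$.

Over $\F_2$, the algebras $\M_2(\F_2)$ and $\F_4$ have $16$ and $6$ classes of generating pairs respectively. As $h(\Lambda)=2$, at most $16$ quaternion factors have odd discriminant and at most $6$ have even discriminant. For an odd prime $p$ the relevant bounds are $b(p,\tau)\geq p^4-p^3\geq54$, so they impose nothing. For $p=2$ there are two relevant types, with $b=4$ for $z_i\equiv1$ and $b=12$ for $z_i\not\equiv1$. Since $4+12=16$, the factors with $\alpha=\beta=1$ can be distributed between the two types whenever (2) holds.
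\end{proof}

For orders which are not maximal, Theorem~\ref{localglobal} still leads to a finite procedure. We take for granted the standard algorithms for unit groups, principal ideals, simple factors and maximal orders.

\begin{theorem}\label{algorithm}
There is an algorithm which computes $\gen(A)$ for any given order $A$ in a semisimple algebra over a number field $K$, where $R$ is the ring of integers of $K$.
\end{theorem}
\begin{proof}
Search for a pair in $A$ which generates $H$. It generates $A/PA$ for all $P$ outside a computable finite set, so we can compute $\max(h(A),2)$. By (\ref{known}) we may assume that $h(A)\leq2$ and $\gen(A)\leq3$.

One generator can suffice only if $A$ is commutative. If $A$ is commutative of rank $m\geq2$, then $A=R[x]$ exactly when the discriminant $D(x)$ of $x\in A$ generates the discriminant ideal of $A$. Since $x$ may be multiplied by units, only finitely many values of $D(x)$ need to be considered. For each non-zero value, the solutions $x\in A$ form finitely many cosets of $R$, which can be found effectively \cite[Theorem B]{eg}. So we can decide whether $\gen(A)=1$. It remains to decide whether some $z\in H_Q$ lies in every $C_P=C_P(A)$.

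Choose a maximal order $\Lambda\supseteq A$. Let $S_0$ consist of those $P$ with $A_P\neq\Lambda_P$ or $\N(P)^2<d_Q$. By Proposition~\ref{local}, $C_P=\ZZ_P$ for $P\notin S_0$. Choose an integer $n>0$ with $n\Lambda\subseteq PA$ for all $P\in S_0$. Then every $C_P$ is stable under multiplication by units of $R_Q$ congruent to $1$ modulo $n$, and under conjugation by units of $\Lambda_P$ congruent to $1$ modulo $n$. Indeed, this is clear for $P\notin S_0$. For $P\in S_0$, multiplying the quaternion part of $x$ by such a unit, or conjugating $(x,y)$, does not change the pair modulo $PA_P$.

Suppose that $z=c(x,y)$ for generators $x,y$ of $A$. By (\ref{disc}), the ideal $z_i^4R_i$ is the discriminant of the $R_i$-span of the projection of $A$ to $H_i$. So the ideal $z_i^2R_i$ is known in advance. After multiplication by a unit as above, $z_i^2$ belongs to a computable finite list. For each $\delta_i$ in this list we proceed as follows. If $H_i$ is totally definite, we find all $w_i\in\Lambda_i$ of trace $0$ with $w_i^2=\delta_i$. Otherwise we find one $w_i\in H_i^0$ with $w_i^2=\delta_i$, if the Hasse principle says that there is one.

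Call an invertible element of $H_Q$, or of its completion, {\bf allowed} if its totally definite components are $1$. We now have to decide, for finitely many $w=(w_i)$, whether there is an allowed $g\in H_Q^\times$ with $g^{-1}wg\in C_P$ for all $P$. Fix $w$. Enlarge $S_0$ to a finite set $S$ outside which $2\D_i$ is the unit ideal for all $i\in Q$ and $w\in\ZZ_P$. Let $Q'$ be the set of $i\in Q$ such that $H_i$ is not totally definite and $\delta_i$ is critical. We claim that $g$ exists if and only if there are allowed local elements $g_P$, $P\in S$, such that
\begin{equation}\label{finite}
g_P^{-1}wg_P\in C_P\quad(P\in S),\qquad
\prod_{P\in S}\prod_{\p\mid P}(\delta_i,\nrd g_{i,\p})_\p=1\quad(i\in Q').
\end{equation}
If $g$ exists, take $g_P=g$. Outside $S$ both $w$ and $g^{-1}wg$ lie in $\ZZ_P$, and their reductions are not scalar because the residue characteristic is odd. So the symbols outside $S$ are trivial by Lemma~\ref{approx}(iii), and (\ref{finite}) follows from Lemma~\ref{approx}(i). Conversely, put $g_P=1$ for $P\notin S$. Apply Lemma~\ref{approx}(ii) in each factor which is not totally definite, with $U$ the group of units of $\widehat\Lambda_i$ congruent to $1$ modulo $n$. The stability of the sets $C_P$ gives the required $g$.

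Finally, let $P\in S$ lie above the rational prime $p$. Consider the assertion that there is an allowed $g_P$ with prescribed Hilbert symbols and $g_P^{-1}wg_P\in C_P$. Written in coordinates, it is a first order statement about the valued field $\mathbb Q_p$. The theory of this field is decidable \cite{ak}. There are finitely many choices of $P$ and of the symbols, so (\ref{finite}) can be decided.
\end{proof}

\begin{example}
Let $\Omega$ be a maximal order of reduced discriminant $D$ in a quaternion algebra $B$ over $\mathbb Q$. Question 5.12 of \cite{kmp2} asks for the largest $u$ such that the ring $\Omega^u$ has two generators. By \cite[Example 5.11]{kmp2}, $h(\Omega^m)=2$ exactly for $m\leq6$ if $D$ is even, and exactly for $m\leq16$ if $D$ is odd. Corollary~\ref{rational} gives the following values of $u$.
\[\begin{array}{c|c|c}
&D\text{ even}&D\text{ odd}\\\hline
B\text{ indefinite}&6&16\\
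B\text{ definite}&6\text{ if }\sqrt{-D}\in\Omega,\text{ and }0\text{ otherwise}&4\alpha(\Omega)+12\beta(\Omega)
\end{array}\]
The value $16$ for $\M_2(\mathbb Z)$ is in \cite{kmp1}. The Hurwitz order contains $i+j$, so it has $u=6$.

The other three values occur as well. Let $\Omega$ be the endomorphism ring of a supersingular elliptic curve over $\overline\F_p$, $p>3$. By Deuring's theory \cite[Chapter 42]{voight}, $\sqrt{-p}\in\Omega$ exactly when the $j$-invariant lies in $\F_p$. So $u=0$ when it does not, which happens for $p=37$. Suppose that the curve is defined over $\F_p$ and $j\neq0,1728$. Then the only square roots of $-p$ are the Frobenius endomorphism and its negative. Hence $u=4$ if all points of order $2$ are rational, and $u=12$ otherwise. The curve $y^2=x(x-1)(x-3)$ over $\F_{23}$ gives $u=4$, and the supersingular curve in characteristic $13$ gives $u=12$.
\end{example}

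\begin{example}
The equality $\gen=h$ can fail even for products of matrix rings over a principal ideal domain. Let $R=\mathbb Z[(1+\sqrt{-19})/2]$ and $\Lambda=\M_2(R)^m$. The prime $(2)$ has norm $4$, and all other primes have odd norm at least $5$. Since $\M_2(\F_q)$ has $q^4(q-1)$ classes of generating pairs, $h(\Lambda)=2$ exactly for $m\leq768$.

The units of $R$ are $\pm1$, so $z_i^2\equiv1\pmod2$. This leaves two types at $(2)$, with $b=16$ and $b=240$. They are realized by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. At all other primes $b\geq500$. Thus $\gen(\Lambda)=2$ for $m\leq256$, and $\gen(\Lambda)=3$ for $256<m\leq768$.
\end{example}

\begin{example}
Suppose that all residue fields of $R$ are infinite. Then $\gen(\Lambda)\leq3$ by \cite[Theorem 5.5]{kmp2}, and Question 5.6 there asks whether two generators always suffice. By Theorem~\ref{main}, they suffice if and only if $\ZZ(\Lambda_i)\neq\emptyset$ for all $i\in Q$.

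This condition can fail. Let $R=\mathbb R[s,t]/(t^2-s^3-1)$ and let $H$ be the quaternion algebra $(-1,t)$ over $K$. Only the primes containing $t$ can ramify. At $(s^2-s+1,t)$ the residue field is $\mathbb C$, so the algebra splits. At $P=(s+1,t)$ the residue field is $\mathbb R$ and $t$ is a uniformizer, so the algebra ramifies. Hence $\D=P$. This ideal is not principal, since a generator would be a function of degree $1$ on a curve of genus $1$. So every maximal order in $H$ needs three generators.
\end{example}

\begin{question}
Does Theorem~\ref{algorithm} extend to orders in finite dimensional $K$-algebras which are not semisimple?
\end{question}

\end{document}
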